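# A short proof of the degree formula for the resonant Neumann mean field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou, Hu, Wang and Zhang recently computed the Leray–Schauder degree of the Neumann mean field equation at the resonant parameters $\rho=4\pi m$, using critical points at infinity. We give a short proof of their formula under the same hypotheses. It uses classical blow-up theory, two Pohozaev identities and a homotopy to the Gelfand problem on a disc. It needs no approximate solutions, finite-dimensional reduction, gradient flow or barycenter spaces. The nonresonant degree formula is proved along the way.

## 1. Introduction

Let $(\Sigma,g)$ be a compact connected Riemann surface with smooth nonempty boundary and Euler characteristic $\chi$. Let $V\in C^3(\Sigma)$ be positive. We consider

$$
-\Delta_g u=\rho\Big(\frac{Ve^u}{\int_\Sigma Ve^u}-\frac1{|\Sigma|}\Big)\ \text{ in }\Sigma,\qquad \partial_\nu u=0\ \text{ on }\partial\Sigma,\qquad \int_\Sigma u=0 .
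$$

Let $G(x,y)$ be the mean-zero Neumann Green function, and write $Gf=\int_\Sigma G(\cdot,y)f(y)\,dv_g$. The solutions are the fixed points of $T_\rho(u)=\rho\,G(Ve^u/\int Ve^u)$ in the mean-zero Sobolev space $\mathring H^1$. When they form a bounded set, $d_\rho$ denotes the Leray–Schauder degree of $I-T_\rho$ on a large ball.

Put $\kappa(x)=8\pi$ at interior points and $\kappa(x)=4\pi$ at boundary points. Let $\Xi_{p,q}$ be the manifold of tuples $\xi=(\xi_1,\dots,\xi_{p+q})$ of distinct points, the first $p$ in the interior and the last $q$ on the boundary. With $\kappa_i=\kappa(\xi_i)$, define

$$
F(\xi)=\sum_i\big(2\kappa_i\ln V(\xi_i)+\kappa_i^2R(\xi_i)\big)+\sum_i\sum_{j\ne i}\kappa_i\kappa_jG(\xi_i,\xi_j),
$$

where $R(x)=\lim_{y\to x}\big(G(y,x)+\frac4{\kappa(x)}\ln d_g(y,x)\big)$ is the Robin function.

Take an isothermal coordinate $x$ centred at $\xi_i$, with $g=e^{\omega_i}|dx|^2$ and $\omega_i(0)=0$. If $\xi_i$ is interior, require also $\nabla\omega_i(0)=0$. The function $\mathcal F_i=V|x|^4\exp\sum_j\kappa_jG(\cdot,\xi_j)$ extends across $\xi_i$ as a positive $C^3$ function. With $K_g$ and $k_g$ the Gaussian and geodesic curvatures, set

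$$
\mathcal L(\xi)=
\begin{cases}
-\sum_{i>p}(\partial_\nu\ln V+2k_g)\sqrt{\mathcal F_i}\,\big|_{\xi_i},& q>0,\\[1mm]
8\pi\sum_i(\Delta_g\mathcal F_i-2K_g\mathcal F_i)\big|_{\xi_i},& q=0.
\end{cases}
$$

**Theorem** ([1, Theorem 1.1]). *Let $m\ge1$ and $l=\lfloor (m-1)/2\rfloor$. Assume that, whenever $2p+q=m$,*

- **(C1)** *$F$ is a Morse function on $\Xi_{p,q}$;*
- **(C2)** *$\mathcal L\ne0$ at every critical point of $F$ in $\Xi_{p,q}$.*

*Then $d_{4\pi m}$ is defined, and*

$$
d_{4\pi m}=\frac1{l!}\prod_{i=1}^l(i-\chi)+\sum_{2p+q=m}\ \sum_{\substack{[\xi]:\ dF(\xi)=0\\ \mathcal L(\xi)<0}}(-1)^{p-\operatorname{morse}(F,\xi)} .
$$

Here $[\xi]$ is a point of $\Xi_{p,q}$ up to permutation. For $m=1,2$ the first term is $1$. The solutions are not assumed to be nondegenerate.

### Previous work

Li [2] proposed computing the degree of mean field equations through its jumps. Chen and Lin [3, 4] carried this out on closed surfaces and planar domains. Resonant parameters were treated by critical points at infinity in [5, 6]. For the Neumann problem, nonresonant compactness is in [7]. The nonresonant degree is due to Ahmedou, Hu and Wang [8], who use a finite-dimensional reduction.

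The proof of the Theorem in [1] develops that reduction with differentiated remainder estimates. It then constructs normal forms at infinity and a global pseudogradient flow, and identifies low sublevels with the barycenter spaces of [9]. One could instead combine [8] with the classification of bubbling branches in [1, Section 3], but this rests on the same reduction. I know of no earlier proof that avoids it.

Recently, Hu, Wang and Zhang [10] computed nonresonant degrees for Toda systems and recovered the formula of [8]. They express degree jumps through equations with frozen normalizing constants, and they localize to discs and half-discs by deforming the kernel. Lemma 6 below is a scalar form of the first device, and Section 4 uses a deformation of the second kind. Their degree formulas concern parameters near which no blow-up occurs.

### What is new

The contribution is the proof. We work with the equation

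$$
f=S_\varepsilon(f):=\varepsilon^2Ve^{Gf},\qquad f\in C(\Sigma), \tag{$E_\varepsilon$}
$$

and call $\int_\Sigma f$ the *mass* of $f$. For small $\varepsilon$, the difference $d_\beta-d_\alpha$ is the index of the solutions with mass in $(\alpha,\beta)$. These solutions concentrate at critical points $\xi$ of $F$. Two short arguments replace the reduction.

1. **The mass near $\xi$** (Section 3). We apply the Pohozaev identity about the centre of mass of each bubble. This gives the sharp mass expansions of [3, 8] without any analysis of a linearized equation.
2. **The index near $\xi$** (Section 4). We add $m$ multipliers and use them to hold the centres of mass fixed. The problem can then be deformed to a product of explicitly solvable disc problems. The Hessian of $F$ enters only through the sign of its determinant.

No result of [1], [8] or [10] is used. The Morse inequalities and the description of sublevels in [1] are separate results, and we do not reprove them.

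## 2. Tools and notation

### Quoted results

We write $\asymp$ for two-sided bounds with constants independent of the sequence index, and $U_\mu(x)=8\mu^2(\mu^2+|x|^2)^{-2}$. We use four classical theorems.

**(BM)** [11, Theorem 3]. Let $-\Delta w_k=W_ke^{w_k}$ in a bounded planar domain $\Omega$, with $0\le W_k\le C$ and $\int_\Omega e^{w_k}\le C$. Along a subsequence, one of the following holds.

- The sequence $w_k$ is locally bounded.
- There is a finite, possibly empty, set $\Lambda\subset\Omega$ such that $w_k\to-\infty$ locally uniformly in $\Omega\setminus\Lambda$ and $W_ke^{w_k}\rightharpoonup\sum_{a\in\Lambda}\alpha_a\delta_a$, with $\alpha_a\ge4\pi$.

**(Li)** [2, Theorem 0.3]. In the second case, suppose also that $W_k\ge1/C$ and that the $W_k$ are uniformly Lipschitz. Let $B'\subset\Omega$ be a closed disc centred at $a\in\Lambda$ with $B'\cap\Lambda=\{a\}$, and suppose the oscillation of $w_k$ on $\partial B'$ is bounded. Then $\alpha_a=8\pi$, and $e^{w_k}\asymp\mu_k^2(\mu_k+|x-x_k|)^{-4}$ on $B'$ for some $x_k\to a$ and $\mu_k\to0$.

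**(CL)** [12]. If $U>0$ is integrable and $-\Delta\ln U=U$ on $\mathbb R^2$, then $U$ is a translate of some $U_\mu$.

**(GNN)** [13]. Positive solutions of $-\Delta u=\varepsilon^2e^u$ in a disc that vanish on its boundary are radial.

Let $T$ be a completely continuous map of a Banach space, and let $\mathcal O$ be open. If the fixed points in $\overline{\mathcal O}$ form a bounded subset of $\mathcal O$, we write $\operatorname{ind}(T,\mathcal O)$ for the degree of $I-T$ on the intersection of $\mathcal O$ with a large ball. We use the standard properties of this index [14]. One of them is *commutativity*: if $P$ is continuous and $P'$ is completely continuous, then $PP'$ and $P'P$ have the same index on corresponding compact isolated sets of fixed points.

### Charts

A *chart* is a closed neighbourhood $D$ with an isothermal coordinate, $g=e^\omega|dx|^2$, that identifies it with $B=\{|x|\le r\}$ or with $B\cap\{x_2\ge0\}$. In the second case $\partial\Sigma$ corresponds to $\{x_2=0\}$, and **functions on $D$ are extended evenly to $B$**. We identify $\mathbb R^2$ with $\mathbb C$. In the two cases, respectively,

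$$
G(x,y)=-\tfrac1{2\pi}\ln|x-y|+h(x,y),\qquad G(x,y)=-\tfrac1{2\pi}\ln\big(|x-y||x-\bar y|\big)+h(x,y), \tag{1}
$$

with $h$ smooth and symmetric on $D\times D$. In particular $G\ge-C$ and $|\nabla_xG|\le C/d_g(x,y)$.

Let $Nw=-\frac1{2\pi}\ln|\cdot|*w$, where functions on $B$ are extended by zero. For $f\in C(\Sigma)$, put $\hat f=fe^\omega$ on $B$. By (1),

$$
\ln V+\omega+Gf=\phi[f]+N\hat f, \tag{2}
$$

where

$$
\phi[f]=\ln V+\omega+\int_Dh(\cdot,y)f\,dv_g+\int_{\Sigma\setminus D}G(\cdot,y)f\,dv_g .
$$

Given $\xi\in\Xi_{p,q}$, take disjoint charts $D_i$ of a common radius $r$, centred at the $\xi_i$ and normalized as in the introduction. Write $h_i$, $f^i$, $\phi^i[f]$ for $h$, $\hat f$, $\phi[f]$ in $D_i$. Nearby configurations have coordinates $a=(a_i)\in\mathbb R^{2p+q}$, with $a_i$ real for $i>p$. On $D_i$ set

$$
\Phi_i^a=\ln V+\omega_i+\kappa_ih_i(\cdot,a_i)+\sum_{j\ne i}\kappa_jG(\cdot,a_j),\qquad \Phi_i=\Phi_i^0 .
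$$

By (1), $\kappa_iR(a_i)=\kappa_ih_i(a_i,a_i)+2\omega_i(a_i)$. Hence

$$
\nabla_{a_i}F(a)=2\kappa_i\nabla^\top\Phi_i^a(a_i), \tag{3}
$$

where $\nabla^\top$ means $\nabla$ for $i\le p$ and $\partial_1$ for $i>p$.

We have $e^{\Phi_i}=e^{\omega_i}\mathcal F_i$ and $\Delta\omega_i(0)=-2K_g(\xi_i)$. For $i>p$ we also have $\partial_2\omega_i(0)=-2k_g(\xi_i)$, and both $h_i$ and $G$ satisfy the Neumann condition. So at a critical point of $F$,

$$
\mathcal L(\xi)=
\begin{cases}
\sum_{i>p}e^{\Phi_i(0)/2}\,\partial_2\Phi_i(0),&q>0,\\[1mm]
8\pi\sum_ie^{\Phi_i(0)}\Delta\Phi_i(0),&q=0.
\end{cases} \tag{4}
$$

On the axis, $\partial_2$ always denotes the derivative from the side $x_2>0$.

A sequence $f_k\ge0$ *concentrates at* $a\in\Xi_{p,q}$ if $f_k\,dv_g\rightharpoonup\sum_i\kappa_i\delta_{a_i}$ and $f_k\to0$ locally uniformly away from the $a_i$. Suppose this holds, with all $|a_i|<r$. Splitting off the integral over $\Sigma\setminus\bigcup_jD_j$ gives

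$$
\phi^i[f_k]=\psi_k+e_k,\qquad \psi_k\to\Phi_i^a\ \text{ in }C^3(D_i),\qquad \|e_k\|_{C^1(D_i)}\le C\sup_{\Sigma\setminus\bigcup_jD_j}f_k\to0 . \tag{5}
$$

## 3. Concentration and mass

**Lemma 1.** *Let $f_k\in C(B)$ satisfy $f_k=\varepsilon_k^2e^{\phi_k+Nf_k}$, with $\int_Bf_k\le C$ and $\phi_k$ bounded in $W^{1,\infty}_{\rm loc}(\mathring B)$.*

*(a) If $\inf\varepsilon_k>0$, then $f_k$ is locally bounded in $\mathring B$.*

*(b) If $\varepsilon_k\to0$, then along a subsequence there is a finite set $\Lambda\subset\mathring B$ such that $f_k\rightharpoonup8\pi\sum_{a\in\Lambda}\delta_a$ in $\mathring B$ and $f_k\to0$ locally uniformly in $\mathring B\setminus\Lambda$. Near each $a\in\Lambda$ we have $f_k\asymp\varepsilon_k^2(\varepsilon_k+|x-x_k|)^{-4}$, with $x_k\to a$.*

*Proof.* Apply (BM) to $w_k=Nf_k+2\ln\varepsilon_k$ and $W_k=e^{\phi_k}$, on discs exhausting $\mathring B$. By the mass bound, $Nf_k\ge-C$, and $Nf_k$ is locally bounded on any open set where $f_k$ is. So $\ln\varepsilon_k$ is bounded in the first alternative, and $\varepsilon_k\to0$ in the second.

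In the second alternative, $w_k=2\ln\varepsilon_k+O(1)$ on a small circle around $a\in\Lambda$. Thus (Li) applies, and evaluating its estimate on that circle gives $\mu_k\asymp\varepsilon_k$. ∎

**Lemma 2** (Pohozaev identities). *Let $f\in C(B)$ satisfy $f=\varepsilon^2e^{\phi+Nf}$ with $\phi$ Lipschitz, and put $M=\int_Bf$. For every $c\in\mathbb R^2$,*

$$
\int_Bf\nabla\phi=\int_{\partial B}f\nu, \tag{6}
$$

$$
\frac M{4\pi}(M-8\pi)=\int_Bf\,(x-c)\cdot\nabla\phi-\int_{\partial B}f\,(x-c)\cdot\nu . \tag{7}
$$

*Proof.* We have $\nabla f=f\nabla\phi+f\nabla Nf$. For a smooth vector field $X$, symmetrization gives

$$
\int_BfX\cdot\nabla Nf=-\frac1{4\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy .
$$

This equals $0$ for constant $X$, and $-M^2/4\pi$ for $X=x-c$. Now integrate $\operatorname{div}(fX)$ over $B$. ∎

**Proposition 3.** *Let $f_k$ solve $(E_{\varepsilon_k})$, with bounded masses $\rho_k$.*

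*(a) If $\inf\varepsilon_k>0$, then $f_k$ is bounded in $C(\Sigma)$.*

*(b) If $\varepsilon_k\to0$, then along a subsequence either $f_k\to0$ uniformly, or $f_k$ concentrates at a critical point of $F$ in some $\Xi_{p,q}$.*

*(c) If $\varepsilon_k\to0$ and $f_k$ concentrates at $\xi\in\Xi_{p,q}$, then*

$$
\rho_k-4\pi(2p+q)=
\begin{cases}
\big(\frac{\pi}{\sqrt2}\mathcal L(\xi)+o(1)\big)\,\varepsilon_k,&q>0,\\[1mm]
\big(\frac1{16}\mathcal L(\xi)+o(1)\big)\,\varepsilon_k^2|\ln\varepsilon_k|,&q=0.
\end{cases}
$$

*The same holds if the $k$-th equation has potential $V_k$, where $V_k\to V$ in $C^3$.*

*Proof.* Cover $\Sigma$ by the relative interiors of finitely many charts. By (2), Lemma 1 applies to $\hat f_k$ in each of them. This gives (a), and the concentration in (b); a boundary point receives half of the reflected mass $8\pi$. Now take charts centred at the limiting configuration $\xi$. By (5), the limit of (6) is $\nabla^\top\Phi_i(0)=0$. So $\xi$ is critical by (3).

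To prove (c), we may pass to subsequences. Away from the $\xi_i$, the function $Gf_k$ is locally bounded, so $f_k\asymp\varepsilon_k^2$ there. Fix $i$, drop the indices $i$ and $k$, and write $f$ for $f_k^i$. Put

$$
M=\int_Bf\to8\pi,\qquad c=\frac1M\int_Bxf,\qquad z=x-c .
$$

The estimate of Lemma 1(b) holds on all of $B$. It gives $|c-x_k|=O(\varepsilon)$, and therefore

$$
f\asymp\varepsilon^2(\varepsilon+|z|)^{-4},\qquad \int_B zf=0 .
$$

In particular, $\int|z|^jf$ is $O(\varepsilon)$, $O(\varepsilon^2|\ln\varepsilon|)$ and $O(\varepsilon^2)$ for $j=1,2,3$ respectively. In (5) we have $\|e\|_{C^1}=O(\varepsilon^2)$, so (7) becomes

$$
\frac M{4\pi}(M-8\pi)=\int_Bf\,z\cdot\nabla\psi+O(\varepsilon^2). \tag{8}
$$

A first consequence is $M-8\pi=O(\varepsilon)$.

*Interior points.* For $|z|\ge\varepsilon$,

$$
Nf(x)+\frac M{2\pi}\ln|z|=-\frac1{2\pi}\int\ln\frac{|z-w|}{|z|}\,f(c+w)\,dw=O(\varepsilon/|z|).
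$$

Indeed, the region $|w|\le|z|/2$ contributes $O(|z|^{-1}\int|w|f(c+w)\,dw)$. On the rest we use $f(c+w)\le C\varepsilon^2|w|^{-4}$ and obtain $O(\varepsilon^2/|z|^2)$ by scaling. Since also $(M-8\pi)\ln|z|=O(\varepsilon/|z|)$, the equation gives

$$
f=\varepsilon^2e^{\psi(c)}|z|^{-4}\big(1+O(|z|+\varepsilon/|z|)\big)\qquad\text{for }|z|\ge\varepsilon .
$$

Expand $z\cdot\nabla\psi=z\cdot\nabla\psi(c)+D^2\psi(c)[z,z]+O(|z|^3)$ in (8). The linear term integrates to zero, and the remainder to $O(\varepsilon^2)$. The quadratic term gives

$$
\varepsilon^2e^{\psi(c)}\int_{\varepsilon<|z|<r/2}\frac{D^2\psi(c)[z,z]}{|z|^4}\,dz+O(\varepsilon^2)=\pi e^{\psi(c)}\Delta\psi(c)\,\varepsilon^2|\ln\varepsilon|+O(\varepsilon^2).
$$

Hence

$$
M-8\pi=\Big(\frac\pi2e^{\Phi(0)}\Delta\Phi(0)+o(1)\Big)\varepsilon^2|\ln\varepsilon| . \tag{9}
$$

*Boundary points.* By evenness, $c$ lies on the axis and

$$
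z\cdot\nabla\psi=z_1\partial_1\psi(c)+|z_2|\,\partial_2\psi(c)+O(|z|^2).
$$

The first term integrates to zero against $f$, and the last to $o(\varepsilon)$. For the middle term, put $\tilde f(y)=\varepsilon^2f(c+\varepsilon y)$. Then $\tilde f\le C(1+|y|)^{-4}$, and on the rescaled disc

$$
\tilde f=\varepsilon^{4-M/2\pi}\exp\big(\phi(c+\varepsilon y)+N\tilde f\big).
$$

The prefactor tends to $1$ because $M-8\pi=O(\varepsilon)$, and $N\tilde f$ is locally bounded in $C^1$. So a subsequence of $\tilde f$ converges locally uniformly to some $U$. By dominated convergence, $U=e^{\Phi(0)+NU}$ and $\int yU=0$. Thus $U=U_\mu$ by (CL). Since $NU_\mu=-2\ln(\mu^2+|y|^2)$, we get $8\mu^2=e^{\Phi(0)}$. Finally,

$$
\varepsilon^{-1}\int_B|z_2|f\to\int_{\mathbb R^2}|y_2|U_\mu=8\pi\mu ,
$$

and (8) gives

$$
\frac M2-4\pi=\Big(\frac\pi{\sqrt2}e^{\Phi(0)/2}\partial_2\Phi(0)+o(1)\Big)\varepsilon . \tag{10}
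$$

The total mass is $\sum_{i\le p}M_i+\frac12\sum_{i>p}M_i+O(\varepsilon^2)$. Adding (9) and (10) over $i$ and using (4) proves (c).

Replacing $V$ by $V_k$ changes nothing, since (5) still holds. ∎

We now translate the degree to densities. Put

$$
Z(f)=\int_\Sigma Ve^{Gf},\qquad \Theta(f)=\frac{Ve^{Gf}}{Z(f)} .
$$

The map $f\mapsto Gf$ is a bijection from the fixed points of $\rho\Theta$ onto those of $T_\rho$. Call $\rho$ *admissible* if the fixed points of $\rho\Theta$ are bounded in $C(\Sigma)$. In that case $d_\rho$ is defined and

$$
d_\rho=\operatorname{ind}(\rho\Theta,C(\Sigma)).
$$

This is commutativity, used twice. The first pair of maps is the compact map $G:L^2\to\mathring H^1$ and $u\mapsto\rho Ve^u/\int Ve^u$, which is continuous into $L^2$ by the Moser–Trudinger inequality. The second pair is $\rho\Theta:L^2\to C(\Sigma)$ and the inclusion.

**Corollary 4.** *Every $\rho>0$ outside $4\pi\mathbb N$ is admissible, and for such $\rho$ the degree $d_\rho$ does not depend on $V$. We have $d_{2\pi}=1$. Under (C2), $4\pi m$ is admissible.*

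*Proof.* For $\rho>0$, a fixed point of $\rho\Theta$ has mass $\rho$ and solves $(E_\varepsilon)$ with $\varepsilon^2=\rho/Z(f)$. Consider fixed points with $\|f_k\|_\infty\to\infty$, $\rho_k\to\rho$ and $V_k\to V$ in $C^3$. By Proposition 3, $\varepsilon_k\to0$ and a subsequence concentrates at a critical point $\xi$, with $\rho=4\pi(2p+q)>0$. If $\rho_k=4\pi m$ for all $k$, part (c) forces $\mathcal L(\xi)=0$, contrary to (C2).

This proves both admissibility claims. It also gives uniform bounds along the homotopy $\rho\in[0,2\pi]$ and, for $\rho\notin4\pi\mathbb N$, along the segment between two potentials. ∎

## 4. The index near a critical configuration

Let $\xi\in\Xi_{p,q}$ be a nondegenerate critical point of $F$. Put $m=2p+q$ and $A=D^2F(0)$, in the coordinates $a\in\mathbb R^m$. Since $\nabla F(a)=Aa+o(|a|)$, we can shrink $r$ so that

$$
\nabla F(a)\cdot Aa>0\qquad\text{whenever }a\ne0\text{ and all }|a_i|\le r/2 . \tag{11}
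$$

Let $D'$ be the union of the sets $\{|x|<r/2\}\subset D_i$. Define the open set

$$
\mathcal O_\xi=\Big\{f\in C(\Sigma):\ |f|<1\text{ on }\Sigma\setminus D',\quad \Big|\int_{D_i}f\,dv_g-\kappa_i\Big|<1\text{ for all }i\Big\}.
$$

A sequence that concentrates at $\xi$ eventually lies in $\mathcal O_\xi$.

**Proposition 5.** *(a) If $f_k\in\overline{\mathcal O_\xi}$ solves $(E_{\varepsilon_k})$ and $\varepsilon_k\to0$, then $f_k$ concentrates at $\xi$.*

*(b) For all small $\varepsilon$, $\operatorname{ind}(S_\varepsilon,\mathcal O_\xi)=(-1)^{p-\operatorname{morse}(F,\xi)}$.*

*Proof.* **Step 1: a family of equations.** The Dirichlet Green operator of $B$ is

$$
G_Bw=Nw+\int_Bh_B(\cdot,y)w(y)\,dy,\qquad h_B(x,y)=\frac1{2\pi}\ln\frac{|r^2-x\bar y|}{r}.
$$

The kernel $h_B$ is smooth on $B\times\mathring B$, and $|\nabla_xh_B|\le1/(2\pi|x-y|)$. Let $G_Df$ equal $G_Bf^i$ on each $D_i$ and $0$ elsewhere. This defines a compact operator on $C(\Sigma)$.

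Extend the $\omega_i$ to a continuous function $\omega$ on $\Sigma$. Choose a continuous map $\zeta=(\zeta_i):\Sigma\to\mathbb R^m$ such that $\zeta_i=0$ on $D_j$ for $j\neq i$, and on $D_i$

$$
\zeta_i=x/\kappa_i\quad(i\le p),\qquad \zeta_i=x_1/\kappa_i\quad(i>p).
$$

Put $c(f)=\int_\Sigma f\zeta\,dv_g$. If $f_k$ concentrates at $a$, then $c(f_k)\to a$.

For $t\in[0,1]$ and $b\in\mathbb R^m$ with $|b|\le1$, consider

$$
f=S_\varepsilon^{t,b}(f):=\varepsilon^2\exp\big((1-t)(\ln V+Gf)+t(G_Df-\omega)+b\cdot\zeta\big),\qquad f\in\overline{\mathcal O_\xi}. \tag{12}
$$

Thus $S_\varepsilon^{0,0}=S_\varepsilon$. The solutions of (12) are positive, have uniformly bounded mass, and are at most $1$ outside $D'$. Hence they are $O(\varepsilon^2)$ on compact subsets of $\Sigma\setminus\overline{D'}$. By (2), in the $i$-th chart they satisfy $f^i=\varepsilon^2e^{\phi+Nf^i}$, where

$$
\phi=(1-t)\phi^i[f]+t\int_Bh_B(\cdot,y)f^i(y)\,dy+b\cdot\zeta
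$$

is uniformly bounded in $C^1(D_i)$. By Lemma 1(a), for each fixed $\varepsilon$ the solutions of (12) are bounded in $C(\Sigma)$, uniformly in $(t,b)$.

Now take solutions $(f_k,t_k,b_k)$ with $\varepsilon_k\to0$. Pass to a subsequence such that $(t_k,b_k)\to(t,b)$ and Lemma 1(b) applies in every chart. Since $|\int_Bf_k^i-8\pi|\le2$, the set $\Lambda$ in the $i$-th chart is a single point $a_i$, with $|a_i|\le r/2$. For $i>p$ this point lies on the axis, by evenness. So $f_k$ concentrates at $a$.

By (5) and the properties of $h_B$,

$$
\phi_k\to(1-t)\Phi_i^a+8\pi t\,h_B(\cdot,a_i)+b\cdot\zeta\qquad\text{in }C^1(D_i).
$$

By (6), $\nabla^\top$ of this limit vanishes at $a_i$. With (3), this says

$$
b=-\frac{1-t}2\nabla F(a)+tY(a),\qquad Y_i(a)=\frac{4\kappa_ia_i}{r^2-|a_i|^2}. \tag{13}
$$

For $t=0$ and $b=0$, (11) gives $a=0$. This applies to every subsequence, which proves (a).

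**Step 2: three homotopies.** Treat $b$ as an unknown. For an invertible $m\times m$ matrix $Q$ and $s\in[0,1]$, define

$$
\Psi_{t,s}^Q(f,b)=\big(f-S_\varepsilon^{t,b}(f),\ (1-s)b+sQ\,c(f)\big)\qquad\text{on }\mathcal O_\xi\times\{|b|<1\}.
$$

This is a completely continuous perturbation of the identity. We use the three families

$$
\text{(i) }\Psi^{-A}_{0,s},\qquad\text{(ii) }\Psi^I_{t,1},\qquad\text{(iii) }\Psi^I_{1,s},\qquad s,t\in[0,1].
$$

For fixed $\varepsilon$ their zeros are bounded, by Step 1. We claim that for small $\varepsilon$ no zero lies on the boundary of the domain.

Otherwise there are boundary zeros $(f_k,b_k)$ of one family with $\varepsilon_k\to0$. Along a subsequence, Step 1 gives a limit satisfying (13) and

$$
(1-s)b+sQa=0. \tag{14}
$$

In case (ii), this says $a=0$. In case (i) we have $b\cdot Qa=\frac12\nabla F(a)\cdot Aa$, and in case (iii) we have $b\cdot Qa=Y(a)\cdot a$. Both are positive if $a\ne0$, so the scalar product of (14) with $Qa$ again forces $a=0$. Then $b=0$ by (13). Hence $f_k\in\mathcal O_\xi$ and $|b_k|<1$ for large $k$, a contradiction.

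At $s=0$ the second component of $\Psi^Q_{t,0}$ is $b$. So for $t=0$ and $t=1$, the reduction property shows that the degree is $\operatorname{ind}(S^{t,0}_\varepsilon,\mathcal O_\xi)$. At $s=1$, replacing $I$ by $Q$ composes the map with $I\oplus Q$, which multiplies the degree by $\operatorname{sgn}\det Q$. Therefore

$$
\begin{aligned}
\operatorname{ind}(S_\varepsilon,\mathcal O_\xi)&=\deg\Psi^{-A}_{0,1}&&\text{by (i)}\\
&=\operatorname{sgn}\det(-A)\,\deg\Psi^I_{0,1}\\
&=\operatorname{sgn}\det(-A)\,\deg\Psi^I_{1,1}&&\text{by (ii)}\\
&=(-1)^{m-\operatorname{morse}(F,\xi)}\operatorname{ind}(S^{1,0}_\varepsilon,\mathcal O_\xi)&&\text{by (iii).}
\end{aligned}
$$

**Step 3: the disc.** Let $C_i$ be the space of continuous functions on $B$ that vanish on $\partial B$ and, if $i>p$, are even in $x_2$. The map $S^{1,0}_\varepsilon(f)=\varepsilon^2e^{G_Df-\omega}$ factors through $f\mapsto(G_Bf^i)_i\in\prod_iC_i$. By commutativity, we may replace it by the product of the maps $u\mapsto\varepsilon^2G_Be^u$ on the spaces $C_i$.

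A fixed point of one factor solves $-\Delta u=\varepsilon^2e^u$ in $B$ with $u=0$ on $\partial B$. It is radial by (GNN). Uniqueness for the radial initial value problem shows that the fixed points are exactly

$$
u=2\ln\frac{\mu^2+r^2}{\mu^2+|x|^2},\qquad\text{where}\quad \varepsilon(\mu^2+r^2)=\sqrt8\,\mu .
$$

They stay bounded while $\varepsilon$ is bounded below, and there are none for $\varepsilon>\sqrt2/r$. So the total index in $C_i$ is $0$.

For small $\varepsilon$ there are two fixed points. For one of them, $\mu\to\infty$ as $\varepsilon\to0$, and its mass tends to $0$. The derivative of the map there has norm $O(\varepsilon^2)$, so its index is $1$. The other therefore has index $-1$. It has $\mu\to0$ and $\varepsilon^2e^u=U_\mu\rightharpoonup8\pi\delta_0$.

The only fixed point of $S_\varepsilon^{1,0}$ in $\mathcal O_\xi$ is the one that uses the second solution in every disc. Its index is $(-1)^{p+q}$. Since $m+p+q\equiv p\pmod2$, this proves (b). ∎

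## 5. Proof of the Theorem

**Lemma 6.** *Let $0<\alpha<\beta$ be admissible. For all small $\varepsilon$,*

$$
d_\beta-d_\alpha=\operatorname{ind}\Big(S_\varepsilon,\ \Big\{\alpha<\int_\Sigma f<\beta\Big\}\Big).
$$

*Proof.* Take $\varepsilon$ so small that $\varepsilon^2Z<\alpha$ at all fixed points of $\alpha\Theta$ and of $\beta\Theta$. Put

$$
\tau(f)=\min\{\beta,\max\{\alpha,\varepsilon^2Z(f)\}\},
$$

and consider the homotopy $f\mapsto\big((1-s)\tau(f)+s\beta\big)\Theta(f)$ for $s\in[0,1]$.

A fixed point has mass $\rho\in[\alpha,\beta]$. It satisfies $\varepsilon^2Z(f)<\beta$, since otherwise it would be a fixed point of $\beta\Theta$, contrary to the choice of $\varepsilon$. So it solves $(E_\eta)$ with $\eta^2=\rho/Z(f)>\alpha\varepsilon^2/\beta$. By Proposition 3(a), these fixed points are bounded. Hence $\tau\Theta$ has total index $d_\beta$.

The fixed points of $\tau\Theta$ fall into two groups. Those with $\varepsilon^2Z\le\alpha$ are exactly the fixed points of $\alpha\Theta$. Near them $\tau=\alpha$, so they contribute $d_\alpha$. The others lie in the open set $\{\alpha<\varepsilon^2Z<\beta\}$, where $\tau\Theta=S_\varepsilon$. They are exactly the solutions of $(E_\varepsilon)$ with mass in $(\alpha,\beta)$. ∎

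**Lemma 7.** *Assume (C1) for a given $m$. Then $F$ has finitely many critical points with $2p+q=m$. For small $\varepsilon$, the set of solutions of $(E_\varepsilon)$ with mass in $[4\pi m-2\pi,4\pi m+2\pi]$ is the disjoint union, over these critical points $[\xi]$, of the sets of solutions in $\mathcal O_\xi$.*

*Proof.* Suppose $\xi^k\in\Xi_{p,q}$ is a sequence of distinct critical points. Critical points are isolated, so $\xi^k$ leaves every compact subset of $\Xi_{p,q}$. Along a subsequence, two points collide or an interior point tends to the boundary. Then $\sum_i\kappa_i\delta_{\xi_i^k}$ converges to a measure that has an atom of mass greater than $\kappa(x)$ at some point $x$.

By Proposition 5, for each $k$ there are solutions that concentrate at $\xi^k$ as $\varepsilon\to0$. A diagonal sequence of solutions therefore converges weakly to this measure. This contradicts Proposition 3(b).

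By Proposition 3(b), every sequence of solutions with $\varepsilon_k\to0$ and mass in the stated interval has a subsequence in one of the $\mathcal O_\xi$. Conversely, by Proposition 5(a), solutions in $\mathcal O_\xi$ concentrate at $\xi$. So for small $\varepsilon$ they have mass close to $4\pi m$ and lie in no $\mathcal O_{\xi'}$ with $[\xi']\ne[\xi]$. ∎

### The resonant term

Assume (C1) and (C2). By Corollary 4, $d_{4\pi m}$ is defined. By Propositions 5(a) and 3(c), for small $\varepsilon$ every solution in $\mathcal O_\xi$ has mass below $4\pi m$ if $\mathcal L(\xi)<0$, and above $4\pi m$ if $\mathcal L(\xi)>0$. Apply Lemma 6 with $\alpha=4\pi m-2\pi$ and $\beta=4\pi m$. Lemma 7 and Proposition 5(b) give

$$
d_{4\pi m}-d_{4\pi m-2\pi}=\sum_{2p+q=m}\ \sum_{\substack{[\xi]:\ dF(\xi)=0\\ \mathcal L(\xi)<0}}(-1)^{p-\operatorname{morse}(F,\xi)} . \tag{15}
$$

### The nonresonant term

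It remains to compute $d_{4\pi m-2\pi}$. We add up the jumps using Euler characteristics, as in [4, 8]. By Corollary 4, we may choose $V$ freely.

Embed $\Sigma$ in a Euclidean space, and take $V=e^P$ with $P$ a polynomial of degree at most $2m$. The gradient of $P$ can be prescribed at any $m$ or fewer distinct points, using the polynomials $\big(v\cdot(x-\xi_i)\big)\prod_{j\ne i}|x-\xi_j|^2$. So for $2p+q\le m$, the map $(P,\xi)\mapsto dF(\xi)$ is transverse to the zero section of $T^*\Xi_{p,q}$. By Sard's theorem, some $P$ makes $F$ a Morse function on all these manifolds.

By (1), $F\to+\infty$ when two points collide or an interior point approaches the boundary. Thus $F$ is proper and bounded below. It has finitely many critical points, by Lemma 7. Finite-dimensional Morse theory gives

$$
\sum_{[\xi]:\ dF(\xi)=0}(-1)^{\operatorname{morse}(F,\xi)}=\frac{\chi(\Xi_{p,q})}{p!\,q!}.
$$

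We compute the right side with the fibrations that forget points [15]. If $q>0$, then $\Xi_{p,q}$ fibres over $\partial\Sigma$, a union of circles, so $\chi(\Xi_{p,q})=0$. If $q=0$, forgetting one point at a time gives $\chi(\Xi_{p,0})=\chi(\chi-1)\cdots(\chi-p+1)$.

Hence, for $1\le j<m$, Lemmas 6 and 7 and Proposition 5(b) yield

$$
d_{4\pi j+2\pi}-d_{4\pi j-2\pi}=
\begin{cases}
(-1)^p\binom\chi p,&j=2p,\\[1mm]
0,&j\text{ odd}.
\end{cases}
$$

This step does not need (C2). Since $d_{2\pi}=1$, summing over $j$ gives

$$
d_{4\pi m-2\pi}=\sum_{p=0}^l(-1)^p\binom\chi p=(-1)^l\binom{\chi-1}l=\frac1{l!}\prod_{i=1}^l(i-\chi).
$$

Together with (15), this proves the Theorem. ∎

## References

1. M. Ahmedou, Z. Hu, H. Wang, L. Zhang, *Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary*, arXiv:2610.41760 (2026).
2. Y. Y. Li, *Harnack type inequality: the method of moving planes*, Comm. Math. Phys. 200 (1999), 421–444.
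3. C.-C. Chen, C.-S. Lin, *Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces*, Comm. Pure Appl. Math. 55 (2002), 728–771.
4. C.-C. Chen, C.-S. Lin, *Topological degree for a mean field equation on Riemann surfaces*, Comm. Pure Appl. Math. 56 (2003), 1667–1727.
5. M. Ahmedou, M. Ben Ayed, M. Lucia, *On a resonant mean field type equation: a "critical point at infinity" approach*, Discrete Contin. Dyn. Syst. 37 (2017), 1789–1818.
6. M. Ahmedou, M. Ben Ayed, *Morse inequalities at infinity for a resonant mean field equation*, Commun. Contemp. Math. 25 (2023), 2150054.
7. J. Li, L. Sun, Y. Yang, *The boundary value problem for the mean field equation on a compact Riemann surface*, Sci. China Math. 66 (2023), 115–142.
8. M. Ahmedou, Z. Hu, H. Wang, *A degree-counting formula for a Keller–Segel equation on a surface with boundary*, Commun. Contemp. Math. (2026), 2650039; arXiv:2506.12783.
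9. M. Ahmedou, S. Kallel, *Boundary-weighted barycenter spaces*, arXiv:2608.22040 (2026).
10. Z. Hu, H. Wang, L. Zhang, *Degree formulas for singular Toda systems of Keller–Segel type on Riemann surfaces with boundary*, arXiv:2612.00743 (2026).
11. H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.
12. W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991), 615–622.
13. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. 68 (1979), 209–243.
14. A. Granas, J. Dugundji, *Fixed Point Theory*, Springer, 2003.
15. E. Fadell, L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962), 111–118.
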